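\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\ee}{\varepsilon}
\newcommand{\df}{\,\mathrm d}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\Y}{\overline{\mathcal Y}_{1,\m}}
\newcommand{\Cb}{\overline C_1}
\newcommand{\Lw}{L^\infty_{w^*}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\pp}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Lim}{Lim}

\title{A short proof of the Young measure hydrodynamic limit\\
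of condensing zero range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero range process (ZRP) is condensing if its equilibrium fugacity is bounded.
Loulakis and Stamatakis proved that the limit points of the block densities of a
symmetric condensing ZRP on the torus are generalized Young-measure-valued weak
solutions of $\partial_t\bpi=\Delta\Phi(\bpi)$ with finite energy. We give a
short proof of this theorem, under the same hypotheses and in the same
topologies. It rests on one inequality, obtained by time reversal. One choice of
test function in this inequality gives the energy estimate. Another shows,
together with de Finetti's theorem, that the local limits of the process are
mixtures of product measures of at most critical density. The one-block estimate
is then a law of large numbers, and the equivalence of ensembles is not needed.
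The same lemmas give the continuity equation for the empirical density, current
and jump rate.
\end{abstract}

\tableofcontents

\section{Introduction}

In a symmetric zero range process (ZRP) on the discrete torus $\T_N^d$, a site
holding $k$ particles sends one of them to each given neighbour at rate $g(k)$.
A hydrodynamic limit describes the empirical density
\[
\pi^N_t=\frac1{N^d}\sum_{x\in\T_N^d}\eta_t(x)\,\delta_{x/N}
\]
as $N\to\infty$, with time accelerated by $N^2$. When $g$ grows fast enough, the
entropy method of Guo, Papanicolaou and Varadhan \cite{GPV} leads to the equation
$\partial_t\rho=\Delta\Phi(\rho)$, where $\Phi(\rho)$ is the mean jump rate in
equilibrium at density $\rho$; see \cite[Chapter 5]{KL}.

For condensing ZRPs the function $\Phi$ is bounded. There may also be a critical
density $\rho_c$ above which no product equilibrium exists, so that the excess
mass collects on a vanishing fraction of the sites \cite{Evans,GSS}. Stamatakis
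\cite{St} obtained the hydrodynamic limit for bounded rates and smooth
subcritical initial profiles. For general profiles, Loulakis and Stamatakis
\cite{LS} recorded the densities $\eta^\ell(x)$ of blocks of radius $\ell$ in the
measures
\[
\bpi_t^{N,\ell}=\frac1{N^d}\sum_{x\in\T_N^d}\delta_{x/N}\otimes\delta_{\eta_t^\ell(x)} .
\]
Their main theorem says that, as $N\to\infty$ and then $\ell\to\infty$, every
limit law is carried by finite-energy weak solutions of
$\partial_t\bpi=\Delta\Phi(\bpi)$. These solutions are generalized Young
measures, which have a separate component for the condensed mass.

The proof in \cite{LS}, the only one known to us, has several substantial
inputs. Its one-block estimate uses the multi-step reduction to canonical
measures of \cite[Section 5.4]{KL}, the supercritical equivalence of ensembles of
\cite{GSS}, and an extension of the latter to unbounded functions. Its energy
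estimate starts from \cite[Lemma 5.7.3]{KL}. A duality theory for generalized
Young measures is developed along the way. In this article we prove the theorem
without any of these, by means of three observations.

First, comparing a path with its time reversal bounds a large class of additive
functionals (Lemma~\ref{rev}). This one bound replaces both the entropy
production estimate and the eigenvalue estimate behind the energy inequality.

Second, we let $N\to\infty$ on the whole lattice rather than in a fixed block.
The condensate then disappears from view, at the cost of lowering the mean
density. The limit measure satisfies detailed balance, so it is exchangeable, and
a second moment computation shows that it is a mixture of product equilibria
(Lemma~\ref{mix}). Canonical measures, and in particular supercritical ones,
never have to be analysed.

Third, after division by $1+\lambda$, generalized Young measures are ordinary
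measures on the compact space $\T^d\times[0,\infty]$. Their decomposition is
therefore the Riesz representation theorem (Lemma~\ref{young}).

These observations adapt older ideas. The statements, the path spaces and the
notion of solution are those of \cite{LS}. The space-time averaged law, the
martingale computation and the variational form of the energy belong to the
entropy method \cite{GPV,KL}. Identifying limit points of the averaged law as
mixtures of equilibria is a known route to one-block estimates; for exclusion
processes it is carried out with de Finetti's theorem in, for example,
\cite[Section 4.3]{Ta}. The classification in Lemma~\ref{mix} is of the kind
studied by Georgii \cite{Ge}. Lemma~\ref{rev} is a form of the
Donsker--Varadhan bound \cite{DV}, and its proof is an exponential version of
the forward-backward argument of Lyons and Zheng \cite{LZ}. The compactification
is due to DiPerna and Majda \cite{DM}; see also \cite{AB}. Our contribution is to
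combine them into a direct proof for condensing ZRPs, and all the lemmas are
proved below.

\paragraph{Plan of the paper:} Section~\ref{prelim} introduces the model and the
classical tools that we use, and Section~\ref{results} contains the statements.
Section~\ref{gym} treats generalized Young measures. Section~\ref{proofs}
contains the proofs. The proof of the main theorem is complete at the end of
Section~\ref{closedsec}, and Section~\ref{contsec} adds the continuity equation.

\section{Preliminaries}\label{prelim}

\subsection{Zero range processes}

Let $g:\Z_+\to\R_+$ vanish exactly at $0$, and put $g!(k)=g(1)\cdots g(k)$, with
$g!(0)=1$. As in \cite{LS} we assume that
\begin{equation}\label{rates}
\kappa:=\sup_k|g(k+1)-g(k)|<\infty,\qquad
\varphi_c:=\lim_{k\to\infty}g!(k)^{1/k}\ \text{exists and lies in }(0,\infty).
\end{equation}
Then $g(k)\le\kappa k$, and in fact $g(k)=o(k)$. Indeed, suppose that
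$g(k)\ge2\ee k$ for infinitely many $k$. For such $k$ and
$n=\lfloor\ee k/\kappa\rfloor$ we have $g\ge\ee k$ on $[k,k+n]$, so
$\log g!(k+n)-\log g!(k)\ge n\log(\ee k)$. This is impossible, because the left
side is $O(k)$.

For $N\ge3$ the ZRP is the Markov chain on $\Z_+^{\T_N^d}$ with generator
\[
L^Nf(\eta)=N^2\sum_{x\sim y}g(\eta(x))\{f(\eta^{x,y})-f(\eta)\}.
\]
The sum is over ordered pairs of neighbours, and $\eta^{x,y}$ is obtained by
moving one particle from $x$ to $y$. The number of particles is conserved, so
conditionally on it the chain has finitely many states. Configurations are
extended periodically to $\Z^d$, and $\tau_z\eta=\eta(z+\cdot)$.

Let $Z(\varphi)=\sum_k\varphi^k/g!(k)$, a series with radius of convergence
$\varphi_c$. If $Z(\varphi)<\infty$, the law of fugacity $\varphi$ on $\Z_+$ has
weights $\varphi^k/(Z(\varphi)g!(k))$. Its mean $R(\varphi)$ is continuous and
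strictly increasing \cite[Section 2.3]{KL}. With
$\rho_c=\lim_{\varphi\uparrow\varphi_c}R(\varphi)\in(0,\infty]$, the laws that
have finite mean are thus parametrized by their mean
$\rho\in I:=[0,\rho_c]\cap\R$. Let $\nu_\rho$ and $\nu_\rho^N$ be the
corresponding product measures over $\Z^d$ and $\T_N^d$. The measure $\nu^N_\rho$
is reversible for $L^N$. Put
\[
\Phi(\lambda)=R^{-1}(\lambda\wedge\rho_c)\in[0,\varphi_c],\qquad\lambda\ge0 ,
\]
so that $\nu_\rho(g(\eta(0)))=\Phi(\rho)$ for $\rho\in I$. Since $Z\ge1$,
\begin{equation}\label{dom}
\nu_\rho\{\eta(0)=k\}\le Z(\Phi(b))\,\nu_b\{\eta(0)=k\}
\qquad\text{whenever }\rho\le b\in I .
\end{equation}

A \emph{cylinder map} $\Psi$ is a function of the occupation numbers in a finite
nonempty set $J\subset\Z^d$. It is \emph{sublinear} if for every $\ee>0$ there is
a $C_\ee$ with
\begin{equation}\label{sub}
|\Psi(\eta)|\le C_\ee+\frac{\ee}{|J|}\sum_{z\in J}\eta(z).
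\end{equation}
It is \emph{asymptotically linear} if $\Psi=\Psi_0+\sum_{z\in J}c_z\eta(z)$ with
$\Psi_0$ sublinear. Its \emph{extended homologue} is then
\[
\overline\Psi(\lambda)=\nu_{\lambda\wedge\rho_c}(\Psi_0)+\lambda\sum_{z\in J}c_z .
\]
This function is continuous by \eqref{dom} and dominated convergence, and
$\overline\Psi(\lambda)/\lambda\to\sum_zc_z$ by \eqref{sub}. The two main
examples are $\eta(0)$, with homologue $\lambda$, and the sublinear map
$g(\eta(0))$, with homologue $\Phi$. Block averages are denoted by
$\Psi^\ell=(2\ell+1)^{-d}\sum_{|y|_\infty\le\ell}\tau_y\Psi$, and $\eta^\ell(x)$
is the mean occupation number in the block centred at $x$.

\subsection{The empirical processes}

Fix $T>0$. For a separable Banach space $X$, the space $\Lw(0,T;X^*)$ of
$w^*$-measurable, essentially bounded paths is the dual of the separable space
$L^1(0,T;X)$, under the pairing $\pp F\gamma=\int_0^T\pr{F_t}{\gamma_t}\df t$
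\cite[Section 1.5]{CM}. We give it the $w^*$-topology. Its closed balls are
compact and metrizable, so its Borel $\sigma$-algebra is generated by the
pairings.

We use three spaces $X$. The first is $C(\T^d)$, with dual $\M(\T^d)$. The second
is $\mathcal X^1=C^1(\T^d;\R^d)/\R^d$, with norm $\|DG\|_\infty$. The third is
the space $\Cb$ of continuous $F:\T^d\times\R_+\to\R$ such that
$F(u,\lambda)/(1+\lambda)$ converges uniformly in $u$, as $\lambda\to\infty$, to
some $F^\infty(u)$. Its norm is $\sup|F|/(1+\lambda)$.

We regard $\bpi^{N,\ell}$ as a random element of $\Lw(0,T;\Cb^*)$. The processes
\[
\sigma_t^{N,\Psi}=\frac1{N^d}\sum_x\tau_x\Psi(\eta_t)\,\delta_{x/N},\qquad
W_t^N=\frac1{N^{d-1}}\sum_{x,j}\{g(\eta_t(x))-g(\eta_t(x+e_j))\}\,e_j\,\delta_{x/N}
\]
are random elements of $\Lw(0,T;\M(\T^d))$ and $\Lw(0,T;(\mathcal X^1)^*)$. The
choice $\Psi=\eta(0)$ gives $\pi^N$, and $\Psi=g(\eta(0))$ gives the empirical
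jump rate $\sigma^N$. We write $M_N=\pi_t^N(\T^d)$ for the conserved mass.

A \emph{generalized Young measure of mass} $\m$ is a functional $\bpi\in\Cb^*$
with $\pr\lambda\bpi=\m$ and of the form
\begin{equation}\label{gy}
\pr F\bpi=\int_{\T^d}\int_{\R_+}F(u,\lambda)\df\brho^u(\lambda)\df u
+\int_{\T^d}F^\infty\df\rho^\perp ,
\end{equation}
where $(\brho^u)$ is a probability kernel and $\rho^\perp$ is a finite
nonnegative measure. We denote the set of these functionals by $\Y$, and put
$\Phi(\brho)(u)=\int\Phi\df\brho^u$. For a continuous $\psi$ such that
$\psi(\lambda)/\lambda$ has a finite limit at infinity, the identity
\[
\pp h{B_\psi\bpi}=\pp{h_t(u)\psi(\lambda)}\bpi,\qquad h\in L^1(0,T;C(\T^d)),
\]
defines a $w^*$-continuous map $B_\psi$ from $\Lw(0,T;\Cb^*)$ to
$\Lw(0,T;\M(\T^d))$.

\subsection{Hydrodynamic limits}

Let $P^N$ be the law on $[0,T]$ of the ZRP started from $\mu_0^N$, with
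expectation $\E^N$. We assume throughout that $\pi_0^N$ converges weakly, in
probability, to a finite measure $\mu_0$ of mass $\m$. We also assume the
relative entropy bound
\begin{equation}\label{ent}
\mathcal H(\mu_0^N|\nu^N_{\rho_*})\le C_0N^d\qquad
\text{for some }\rho_*\in(0,\rho_c)\text{ and all }N .
\end{equation}
Recall the entropy inequality
$\mu(X)\le\mathcal H(\mu|\nu)+\log\nu(e^X)$, valid for $X$ nonnegative or
$\mu$-integrable. Taking $X=\theta N^dM_N$, with $\theta>0$ and
$e^\theta\Phi(\rho_*)<\varphi_c$, we get
\begin{equation}\label{mass}
\bar m:=\sup_N\E^NM_N\le\frac1\theta\Big(C_0+
\log\frac{Z(e^\theta\Phi(\rho_*))}{Z(\Phi(\rho_*))}\Big)<\infty .
\end{equation}

A path $\bpi=(\brho_t,\rho_t^\perp)_t\in\Lw(0,T;\Y)$ is a \emph{weak solution} of
$\partial_t\bpi=\Delta\Phi(\bpi)$ if $\Phi(\brho_t)\in W^{1,1}(\T^d)$ for almost
every $t$ and
\begin{equation}\label{weak}
\pp{\lambda\,\partial_tf}\bpi=\int_0^T\!\!\int_{\T^d}\nabla f_t\cdot\nabla\Phi(\brho_t)\df u\df t
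\qquad\text{for all }f\in C_c^1((0,T)\times\T^d).
\end{equation}
The \emph{energy} of a function $\sigma\ge0$ is
$\mathcal E(\sigma)=\int_0^T\!\int_{\T^d}|\nabla\sigma|^2/\sigma\df u\df t$, with
$0/0=0$.

Spaces of probability measures carry the weak topology, and
$\Lim_nA_n=\bigcap_n\overline{\bigcup_{k\ge n}A_k}$. A \emph{limit point} of laws
$Q^{N,\ell}$ is an element of $\Lim_\ell\Lim_NQ^{N,\ell}$. We use the following
two classical theorems.

\smallskip
\noindent\emph{Prokhorov's theorem} \cite[Theorem 8.6.7]{Bo}. Consider a family
of Borel probability measures on a completely regular Hausdorff space. Suppose
that for each $\ee>0$ some metrizable compact set has mass at least $1-\ee$ under
all of them. Then the family is relatively compact and relatively sequentially
compact.

\smallskip
\noindent\emph{De Finetti's theorem} \cite{HS}. The law of a countably infinite
exchangeable family of $\Z_+$-valued random variables is a mixture of i.i.d.\
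laws.

\section{Main results}\label{results}

The four statements below are Theorems 3.1--3.4 of \cite{LS}, under the standing
assumption $\varphi_c<\infty$ made there. They cover both $\rho_c<\infty$ and
$\rho_c=\infty$. The main one is Theorem~\ref{main}. The second moment condition
on $\mu_0^N$, imposed in \cite{LS} when $g$ is unbounded, is not needed. The
results of \cite{LS} on the two-blocks estimate play no role in these theorems,
and we do not consider them.

\begin{theorem}[One-block estimate]\label{obe}
Let $\Psi$ be an asymptotically linear cylinder map.
\begin{itemize}
\item[\rm(a)] For every $h\in L^1(0,T;C(\T^d))$,
\[
\lim_{\ell\to\infty}\limsup_{N\to\infty}\E^N\int_0^T\frac{\|h_t\|_\infty}{N^d}
\sum_x\big|\tau_x\Psi^\ell(\eta_t)-\overline\Psi(\eta_t^\ell(x))\big|\df t=0 .
\]
\item[\rm(b)] The laws of $(\sigma^{N,\Psi},\bpi^{N,\ell})$ are relatively
compact, and every limit point is concentrated on the graph
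$\{\sigma=B_{\overline\Psi}\bpi\}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Continuity equation]\label{cont}
The laws of $(\pi^N,W^N,\sigma^N)$ are relatively sequentially compact, where
$\pi^N$ is taken in the Skorohod space $D(0,T;\M_+(\T^d))$. Under every limit
point, almost surely:
\begin{itemize}
\item[\rm(a)] $\partial_t\pi+\dv W=0$ and $W=-\nabla\sigma$ in the sense of
distributions;
\item[\rm(b)] $\pi$ is continuous, $\pi_0=\mu_0$, and $\pi_t(\T^d)=\m$ for all $t$;
\item[\rm(c)] $\sigma_t=\sigma(t,u)\df u$ with $0\le\sigma\le\varphi_c$, for
almost every $t$;
\item[\rm(d)] $\sigma_t\le\kappa\pi_t$ for almost every $t$;
\item[\rm(e)] $\sigma(t,\cdot)\in H^1(\T^d)$ and $W_t=-\nabla\sigma(t,u)\df u$,
for almost every $t$.
\end{itemize}
\end{theorem}

\begin{theorem}[Energy estimate]\label{energy}
Every limit point $Q$ of the laws of $\sigma^N$ is concentrated on paths
$\sigma(t,u)\df u$ with $0\le\sigma\le\varphi_c$ and
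$\sigma\in L^2(0,T;H^1(\T^d))$. Moreover $\int\mathcal E(\sigma)\df Q\le4C_0$.
\end{theorem}

\begin{theorem}[Closed hydrodynamic equation]\label{main}
The laws of $\bpi^{N,\ell}$ are relatively compact. Every limit point $\bQ$ is
concentrated on weak solutions $\bpi\in\Lw(0,T;\Y)$ of
$\partial_t\bpi=\Delta\Phi(\bpi)$ such that $\Phi(\brho)\in L^2(0,T;H^1(\T^d))$
and
\[
\int_0^T\!\!\int_{\T^d}\frac{|\nabla\Phi(\brho_t)|^2}{\Phi(\brho_t)}\df u\df t<\infty .
\]
The $\bQ$-expectation of this integral is at most $4C_0$.
\end{theorem}

\section{Generalized Young measures}\label{gym}

The only property of generalized Young measures that we need is the following
criterion.

\begin{lemma}\label{young}
Let $\bpi\in\Cb^*$ be a positive functional with $\pr\lambda\bpi=\m$ and
$\pr{h(u)}\bpi=\int h\df u$ for all $h\in C(\T^d)$. Then $\bpi\in\Y$.
\end{lemma}

\begin{proof}
The map $F\mapsto F/(1+\lambda)$ is an order isomorphism and an isometry from
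$\Cb$ onto $C(\T^d\times[0,\infty])$. By the Riesz theorem,
$\pr F\bpi=\int F/(1+\lambda)\df\gamma$ for a unique finite measure $\gamma\ge0$
on $\T^d\times[0,\infty]$. Let $\rho^\perp$ be the restriction of $\gamma$ to
$\{\lambda=\infty\}$, and let $\brho=(1+\lambda)^{-1}\gamma$ on
$\{\lambda<\infty\}$. The choice $F=h(u)$ shows that the first marginal of $\brho$
is Lebesgue measure. Disintegrating $\brho$ gives \eqref{gy}.
\end{proof}

Since $\Phi$ is bounded, the second term of \eqref{gy} vanishes for
$F=h(u)\Phi(\lambda)$. Hence
\begin{equation}\label{proj}
(B_\Phi\bpi)_t=\Phi(\brho_t)\df u,\qquad0\le\Phi(\brho_t)\le\varphi_c,
\qquad\text{for }\bpi\in\Lw(0,T;\Y).
\end{equation}
We always take a jointly measurable version of this density.

\section{Proofs}\label{proofs}

\subsection{Relative compactness and passage to the limit}\label{compact}

In their path spaces, $\bpi^{N,\ell}$ and $\sigma^{N,\Psi}$ have norm at most
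$C(1+M_N)$, with $C$ independent of $N$ and $\ell$. By \eqref{mass} and Markov's
inequality, they lie in a fixed closed ball with probability at least $1-\ee$.
Prokhorov's theorem gives the compactness claims of Theorems~\ref{obe}(b) and
\ref{main}. In particular, limit points exist.

Let $Q$ be a limit point of the laws of any random elements $X^{N,\ell}$, which
need not depend on $\ell$. For every continuous $U\ge0$,
\begin{equation}\label{pass}
\int U\df Q\le\limsup_{\ell\to\infty}\limsup_{N\to\infty}\E^NU(X^{N,\ell}).
\end{equation}
For bounded $U$ this is the definition of the weak topology, and the general case
follows by monotone convergence. In particular, if $U$ is continuous and
$U(X^{N,\ell})\to0$ in probability in the iterated limit, then $U=0$ $Q$-almost
surely, as we see by using $|U|\wedge1$. All our spaces of test functions are
separable. An identity or inequality obtained in this way for each test function
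therefore holds almost surely for all of them at once.

\begin{lemma}\label{support}
Every limit point $\bQ$ of the laws of $\bpi^{N,\ell}$ is concentrated on
$\Lw(0,T;\Y)$.
\end{lemma}

\begin{proof}
Let $\chi\in C([0,T])$ and $F\in\Cb$ be nonnegative, and let $h\in C(\T^d)$. Then
$\pp{\chi F}{\bpi^{N,\ell}}\ge0$. As $N\to\infty$ we also have, in probability,
\[
\pp{\chi h}{\bpi^{N,\ell}}\to\int_0^T\!\chi\df t\int_{\T^d}h\df u,\qquad
\pp{\chi\lambda}{\bpi^{N,\ell}}=M_N\int_0^T\!\chi\df t\to\m\int_0^T\!\chi\df t .
\]
By \eqref{pass} the limiting relations hold $\bQ$-almost surely. As $\chi$ is
arbitrary, $\bpi_t$ satisfies the hypotheses of Lemma~\ref{young} for almost every
$t$.
\end{proof}

\subsection{A time reversal inequality}

Let $r(\eta,\zeta)$ be the jump rates of $L^N$. Call a function $a_t(\eta,\zeta)$
\emph{admissible} if it is bounded, continuous in $t$, and antisymmetric in
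$(\eta,\zeta)$. For such a function put
\[
A(a)=\int_0^T\sum_\zeta r(\eta_t,\zeta)\big(1-e^{a_t(\eta_t,\zeta)}\big)\df t .
\]
For fixed $N$ this is bounded by a constant times $M_N$, so it is integrable.

\begin{lemma}\label{rev}
If $a^1,\dots,a^n$ are admissible, then
$\E^N\max_{i\le n}A(a^i)\le C_0N^d+\log n$.
\end{lemma}

\begin{proof}
Let $P_*$ be the law of the ZRP started from $\nu^N_{\rho_*}$, with expectation
$\E_*$. Fix an admissible $a$, write $A=A(a)$, and let
$S=\sum_{t\le T}a_t(\eta_{t-},\eta_t)$, a sum over the jump times. The variable
$e^{A+S}$ is the likelihood ratio, relative to $P_*$, of the chain with rates
$re^{a_t}$ and the same initial law. Hence $\E_*e^{A+S}=1$.

By reversibility, the time-reversed path also has law $P_*$. Apply the last
identity to this path and to the function $a_{T-t}$. The value of $A$ is
unchanged. Every jump is traversed backwards, so $S$ changes sign by antisymmetry.
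Thus $\E_*e^{A-S}=1$, and
\[
\E_*e^A\le\E_*\big[e^A\cosh S\big]=1 .
\]
It follows that $\E_*\exp\max_iA(a^i)\le n$. Since
$\mathcal H(P^N|P_*)=\mathcal H(\mu_0^N|\nu^N_{\rho_*})\le C_0N^d$, the entropy
inequality proves the claim.
\end{proof}

\subsection{The one-block estimate}

Define the averaged law $\bar\mu^N$ on $\Z_+^{\Z^d}$ by
\[
\bar\mu^N(V)=\frac1{TN^d}\,\E^N\int_0^T\sum_{z\in\T_N^d}V(\tau_z\eta_t)\df t .
\]
We have $\bar\mu^N(\eta(x))\le\bar m$ for every $x$, so the sequence
$(\bar\mu^N)$ is tight in the product topology.

\begin{lemma}\label{mix}
Every subsequential limit $\mu$ of $(\bar\mu^N)$ has the form
$\mu=\int_I\nu_\rho\df\beta(\rho)$, where $\beta$ is a probability measure on $I$
with $\int\rho\df\beta\le\bar m$.
\end{lemma}

\begin{proof}
\emph{Detailed balance.} Fix a cube $\Lambda\subset\Z^d$, neighbours
$x,y\in\Lambda$, a configuration $\xi\in\Z_+^\Lambda$, and $s\in\R$. Let $N$ be
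large enough that $\Lambda$ embeds in $\T_N^d$. Whenever
$(\tau_z\eta)|_\Lambda=\xi+\delta_x$, put
\[
a(\eta,\eta^{z+x,z+y})=s,\qquad a(\eta^{z+x,z+y},\eta)=-s,
\]
and put $a=0$ on all other pairs. This is unambiguous, because a jump determines
its departure and arrival sites and $N\ge3$. For given $z$, the configurations
$\zeta=\eta^{z+x,z+y}$ that occur are exactly those with
$(\tau_z\zeta)|_\Lambda=\xi+\delta_y$. Write
\[
\alpha_N(v)=g(\xi(v)+1)\,\bar\mu^N\{\eta|_\Lambda=\xi+\delta_v\},\qquad v\in\{x,y\},
\]
and define $\alpha(v)$ in the same way from $\mu$. Lemma~\ref{rev} with $n=1$
gives
\[
TN^{d+2}\big[(1-e^s)\alpha_N(x)+(1-e^{-s})\alpha_N(y)\big]=\E^NA(a)\le C_0N^d .
\]
In the limit, $(1-e^s)\alpha(x)+(1-e^{-s})\alpha(y)\le0$ for all real $s$. The
left side vanishes at $s=0$, so its derivative vanishes there too. Thus
$\alpha(x)=\alpha(y)$.

For a finite set $J\subset\Z^d$ define
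\[
w_J(\zeta)=\mu\{\eta|_J=\zeta\}\prod_{v\in J}g!(\zeta(v)),\qquad\zeta\in\Z_+^J .
\]
We have shown that $w_\Lambda(\xi+\delta_x)=w_\Lambda(\xi+\delta_y)$. As $\Lambda$
is connected, $w_\Lambda(\zeta)$ depends only on the number of particles in
$\zeta$. Summing over the coordinates in $\Lambda\setminus J$, for a cube
$\Lambda\supset J$, shows that the same is true of every $w_J$.

\emph{Identification.} In particular $\mu$ is exchangeable. By de Finetti's
theorem it is the average of $p^{\otimes\Z^d}$ over a random probability measure
$p$ on $\Z_+$. Let $q_k=g!(k)p(k)$. For a set $J$ of four sites,
$E[q_{k_1}q_{k_2}q_{k_3}q_{k_4}]=w_J(k_1,k_2,k_3,k_4)$, which depends only on
$k_1+k_2+k_3+k_4$. Expanding the square, we obtain
\[
E\big[(q_jq_k-q_0q_{j+k})^2\big]=0\qquad\text{for all }j,k\ge0 .
\]
So, almost surely, $q_jq_k=q_0q_{j+k}$ for all $j,k$. Taking $j=k$ with $q_k>0$
shows that $q_0>0$. Taking $j=1$ then gives $q_k=q_0\varphi^k$ with
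$\varphi=q_1/q_0$. Hence $Z(\varphi)=1/q_0<\infty$, and $p$ is the law of fugacity
$\varphi$. By Fatou's lemma its mean $\rho$ satisfies
$E\rho=\mu(\eta(0))\le\bar m$. Thus $\rho$ is almost surely finite, so
$\rho\in I$ and $p^{\otimes\Z^d}=\nu_\rho$.
\end{proof}

For an asymptotically linear map $\Psi$, put
$V_\ell=|\Psi^\ell-\overline\Psi(\eta^\ell(0))|$.

\begin{lemma}\label{lln}
Let $\Psi$ be sublinear and $\ee>0$. For all large $\ell$ we have
$\nu_\rho(V_\ell)\le3\ee(1+\rho)$ for every $\rho\in I$.
\end{lemma}

\begin{proof}
Let $C_\ee$ be as in \eqref{sub}, and let $b=\rho_c\wedge(2C_\ee/\ee)\in I$. Since
$|\overline\Psi(\lambda)|\le C_\ee+\ee\lambda$, for $\rho\in I$ with $\rho>b$ we
have $\nu_\rho(V_\ell)\le2C_\ee+2\ee\rho\le3\ee\rho$.

For $\rho\le b$ we use the law of large numbers. Let $\Theta$ be $\Psi$ or
$\eta(0)$, with supporting set $J$. Each translate of $\Theta$ is independent of
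all but at most $|J|^2$ translates. Truncate $\Theta$ at level $n$, bound the
variance of the truncated average, and use \eqref{dom} for the remainder:
\[
\sup_{\rho\le b}\nu_\rho\big|\Theta^\ell-\nu_\rho(\Theta)\big|
\le\frac{n|J|}{(2\ell+1)^{d/2}}
+2Z(\Phi(b))^{|J|}\,\nu_b\big(|\Theta|\mathbf 1_{\{|\Theta|>n\}}\big).
\]
Letting $\ell\to\infty$ and then $n\to\infty$ shows that the left side tends to
$0$. As $\overline\Psi$ is continuous and grows at most linearly, there is a $C$
such that $|\overline\Psi(\lambda)-\overline\Psi(\rho)|\le\ee+C|\lambda-\rho|$ for
all $\lambda\ge0$ and $\rho\le b$. Therefore
\[
V_\ell\le|\Psi^\ell-\nu_\rho(\Psi)|+\ee+C|\eta^\ell(0)-\rho| .
\]
For large $\ell$ this gives $\nu_\rho(V_\ell)\le2\ee$ for all $\rho\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obe}]
We first show that
\begin{equation}\label{static}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\bar\mu^N(V_\ell)=0 .
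\end{equation}
Suppose that $\Psi$ is sublinear. For fixed $\ell$, the cylinder map $V_\ell$ is
then sublinear too. By \eqref{sub} and $\bar\mu^N(\eta(x))\le\bar m$, it is
uniformly integrable under the measures $\bar\mu^N$. Hence
$\limsup_N\bar\mu^N(V_\ell)=\mu(V_\ell)$ for some subsequential limit $\mu$, which
may depend on $\ell$. By Lemmas~\ref{mix} and \ref{lln}, this is at most
$3\ee(1+\bar m)$ for all large $\ell$, whatever $\mu$ is. This proves
\eqref{static} for sublinear maps. A linear part adds at most
$\sum_z|c_z||\eta^\ell(z)-\eta^\ell(0)|$ to $V_\ell$. The $\bar\mu^N$-mean of this
term is $O(\bar m/\ell)$, because the two blocks differ in $O(\ell^{d-1})$ sites.
So \eqref{static} holds in general.

We have $N^{-d}\sum_x\tau_xV_\ell\le C(1+M_N)$ uniformly in $\ell$. For every $n$,
the expectation in (a) is therefore at most
\[
nT\,\bar\mu^N(V_\ell)+C(1+\bar m)\int_0^T\|h_t\|_\infty\mathbf 1_{\{\|h_t\|_\infty>n\}}\df t .
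\]
Part (a) follows from \eqref{static} on letting $n\to\infty$ last.

Moving the block average onto the test function gives
\[
\big|\pp h{\sigma^{N,\Psi}-\sigma^{N,\Psi^\ell}}\big|
\le C(1+M_N)\int_0^T\sup_{|u-v|_\infty\le\ell/N}|h_t(u)-h_t(v)|\df t .
\]
The integral tends to $0$ as $N\to\infty$, by dominated convergence. Together with
(a), this yields
\begin{equation}\label{replace}
\lim_{\ell\to\infty}\limsup_{N\to\infty}
\E^N\big|\pp h{\sigma^{N,\Psi}-B_{\overline\Psi}\bpi^{N,\ell}}\big|=0 ,
\end{equation}
and (b) follows from \eqref{pass}.
\end{proof}

\subsection{The energy estimate}

Let $G_1=0,G_2,G_3,\dots$ be dense in $C^1([0,T]\times\T^d;\R^d)$. On
$\Lw(0,T;\M(\T^d))$ define
\[
K_n(\sigma)=\max_{i\le n}\pp{\dv G_i-|G_i|^2}\sigma,\qquad K=\sup_nK_n .
\]
The functions $K_n$ are continuous and nonnegative, and they increase to $K$.

\begin{lemma}\label{micro}
For every $n$, $\limsup_N\E^NK_n(\sigma^N)\le C_0$.
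\end{lemma}

\begin{proof}
Given a $C^1$ vector field $G$, let $a_t$ equal $-G_t^j(x/N)/N$ for a jump from
$x$ to $x+e_j$, and the opposite value for a jump from $x+e_j$ to $x$. This
function is admissible. In the integrand of $A(a)$, the coefficient of
$g(\eta_t(x))$ is
\[
N^2\sum_{j=1}^d\Big(2-e^{-G_t^j(x/N)/N}-e^{G_t^j((x-e_j)/N)/N}\Big)
=\big(\dv G_t-|G_t|^2\big)(x/N)+o(1),
\]
uniformly in $t$ and $x$, by Taylor's formula. Hence
$N^{-d}A(a)=\pp{\dv G-|G|^2}{\sigma^N}+o(1)M_N$. Apply Lemma~\ref{rev} to the
functions $a$ built from $G_1,\dots,G_n$, divide by $N^d$, and use \eqref{mass}.
\end{proof}

\begin{lemma}\label{sobolev}
If $\sigma_t=\sigma(t,u)\df u$ with $0\le\sigma\le\varphi_c$ and
$K(\sigma)<\infty$, then $\sigma\in L^2(0,T;H^1(\T^d))$ and
$\mathcal E(\sigma)=4K(\sigma)$.
\end{lemma}

\begin{proof}
By density, $s\iint\sigma\dv G-s^2\iint\sigma|G|^2\le K(\sigma)$ for every $C^1$
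field $G$ and every real $s$. Optimizing over $s$ gives
\[
\Big(\iint\sigma\dv G\Big)^2\le4K(\sigma)\iint\sigma|G|^2 .
\]
So there is a field $v\in L^2(\sigma\df u\df t)$ with
$\iint\sigma|v|^2\le4K(\sigma)$ and $\iint\sigma\dv G=-\iint\sigma\,v\cdot G$ for
all $G$. This says that $\nabla\sigma=\sigma v$, which is square integrable
because $\sigma$ is bounded. Thus
$\mathcal E(\sigma)=\iint\sigma|v|^2\le4K(\sigma)$. The reverse inequality follows
from $-v\cdot G-|G|^2\le|v|^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}]
Let $h\ge0$ be continuous on $[0,T]\times\T^d$. Then $\pp h{\sigma^N}\ge0$. Since
$\Phi\le\varphi_c$, \eqref{replace} for $\Psi=g(\eta(0))$ gives
$\E^N(\pp h{\sigma^N}-\varphi_c\iint h)^+\to0$. By \eqref{pass}, $Q$-almost surely
$0\le\sigma_t\le\varphi_c\df u$ for almost every $t$. Lemma~\ref{micro},
\eqref{pass} and monotone convergence give $\int K\df Q\le C_0$, and
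Lemma~\ref{sobolev} completes the proof.
\end{proof}

\subsection{A closed hydrodynamic equation}\label{closedsec}

Let $f\in C^2([0,T]\times\T^d)$, and let $\Delta^N$ be the discrete Laplacian of
mesh $1/N$. Since $L^N\pr{f_t}{\pi^N}=\pr{\Delta^Nf_t}{\sigma^N}$, Dynkin's
formula shows that
\begin{equation}\label{dynkin}
Y_t^f=\pr{f_t}{\pi_t^N}-\pr{f_0}{\pi_0^N}
-\int_0^t\big(\pr{\partial_sf_s}{\pi_s^N}+\pr{\Delta^Nf_s}{\sigma_s^N}\big)\df s
\end{equation}
is a martingale. Its predictable quadratic variation at time $T$ is
\[
N^{2-2d}\int_0^T\sum_{x\sim y}g(\eta_s(x))\big(f_s(y/N)-f_s(x/N)\big)^2\df s
\le C_fN^{-d}M_N .
\]
By Doob's inequality and \eqref{mass}, $\E^N\sup_t|Y_t^f|^2\to0$. Also
$\Delta^Nf\to\Delta f$ uniformly. Hence
\begin{equation}\label{conserve}
\lim_{N\to\infty}\E^N\big|\pp{\partial_tf}{\pi^N}+\pp{\Delta f}{\sigma^N}\big|=0
\qquad\text{for }f\in C_c^2((0,T)\times\T^d).
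\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Relative compactness was shown in Section~\ref{compact}, and $\bQ$ is concentrated
on $\Lw(0,T;\Y)$ by Lemma~\ref{support}. Use \eqref{replace}, for $\Psi=\eta(0)$
and for $\Psi=g(\eta(0))$, to replace the two terms of \eqref{conserve}. Then
\eqref{pass} and \eqref{proj} show that, $\bQ$-almost surely,
\begin{equation}\label{mild}
\pp{\lambda\,\partial_tf}\bpi+\int_0^T\!\!\int_{\T^d}\Phi(\brho_t)\,\Delta f_t\df u\df t=0
\qquad\text{for all }f\in C_c^2((0,T)\times\T^d).
\end{equation}
Next, $K_n$ is a maximum of finitely many pairings, so \eqref{replace} gives
\[
\lim_{\ell\to\infty}\limsup_{N\to\infty}
\E^N\big|K_n(\sigma^N)-K_n(B_\Phi\bpi^{N,\ell})\big|=0 .
\]
By Lemma~\ref{micro}, \eqref{pass} and monotone convergence,
$\int K(B_\Phi\bpi)\df\bQ\le C_0$. By \eqref{proj} and Lemma~\ref{sobolev},
$\Phi(\brho)\in L^2(0,T;H^1(\T^d))$ almost surely, and
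$\int\mathcal E(\Phi(\brho))\df\bQ\le4C_0$.

We may therefore integrate by parts in \eqref{mild}, which gives \eqref{weak} for
$f\in C_c^2$. Both sides of \eqref{weak} are continuous in the $C^1$ norm of $f$,
so the identity extends to $f\in C_c^1$.
\end{proof}

\subsection{The continuity equation}\label{contsec}

\begin{proof}[Proof of Theorem~\ref{cont}]
For $f\in C^2(\T^d)$, formula \eqref{dynkin} gives
\[
|\pr f{\pi_t^N-\pi_s^N}|\le C_fM_N|t-s|+2\sup_{r\le T}|Y_r^f| .
\]
The last term tends to $0$ in probability, and the masses $M_N$ are tight. By the
modulus of continuity criterion \cite[Section 4.1]{KL}, the laws of $\pi^N$ are
tight in the Skorohod space, and their limits are carried by continuous paths.
Part (b) follows from this and from the convergence of $\pi_0^N$ and $M_N$.

Summation by parts gives
\[
\pp G{W^N}=\pp{\dv^N G}{\sigma^N},\qquad
\dv^N G(u):=N\sum_j\{G^j(u)-G^j(u-e_j/N)\}.
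\]
Hence $W^N$ has norm at most $d\kappa M_N$, and the compactness of the joint laws
follows as in Section~\ref{compact}. For $G\in L^1(0,T;\mathcal X^1)$ we have
$\dv^NG\to\dv G$ in $L^1(0,T;C(\T^d))$, by dominated convergence. So \eqref{pass}
gives $\pp GW=\pp{\dv G}\sigma$ for all such $G$, that is, $W=-\nabla\sigma$.

For continuous $h$, the map $\pi\mapsto\pp h\pi$ is continuous on the Skorohod
space. Thus \eqref{conserve} passes to the limit, and with $G=\nabla f$ it reads
$\pp{\partial_tf}\pi+\pp{\nabla f}W=0$. This proves (a). In the same way,
$\sigma_t^N\le\kappa\pi_t^N$ gives (d). Finally, (c) and (e) follow from
Theorem~\ref{energy}, applied to the third marginal, and from $W=-\nabla\sigma$.
\end{proof}

\end{document}
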